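# The Darboux class of a direct sum of scalar weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bono Parisi and Pacharoni decided when two direct sums of classical weights are Darboux transformations of each other, and computed their algebras $\mathcal D(W)$. We treat an arbitrary positive matrix measure $W$. We prove that $W$ is a Darboux transformation of a direct sum of scalar weights if and only if $\mathcal D(W)$ is full, and that the summands can be taken classical or with trivial algebra. This removes the second-order hypothesis from the Casper–Yakimov theorem. We list all weights in the Darboux class of a sum of Hermite or Laguerre weights, give a sharp criterion in the Jacobi case, and describe $\mathcal D(W)$ throughout these classes.

## 1. Introduction

### Definitions

A *weight* of size $N$ is a positive semidefinite $N\times N$ matrix measure $W$ on $\mathbb R$, with finite moments, such that $\langle f,g\rangle_W=\int g^*\,dW f$ is positive definite on $\mathcal P=\mathbb C[x]^N$. Nothing is assumed about smoothness, support or decay.

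Let $E_n(W)$ be the space of vector polynomials of degree $\le n$ that are orthogonal to those of degree $<n$. Following [TZ], let $\mathcal D(W,W')$ be the space of differential operators $V$ with polynomial coefficients such that $VE_n(W)\subset E_n(W')$ for all $n$. Put $\mathcal D(W)=\mathcal D(W,W)$. Our operators act on the left; conjugate transposition gives the conventions of [BP].

We write $W\sim W'$, and say the weights are *equivalent*, if some $V\in\mathcal D(W,W')$ maps $E_n(W)$ bijectively onto $E_n(W')$ for **every** $n$. This is the Darboux transformation of [BP], the second factor being the adjoint of $V$. If bijectivity holds for **some** $n$, the weights are *weakly equivalent*. This is the relation studied in [BPZ].

An *orthogonal system* is a family of $N$ nonzero symmetric operators $D_i\in\mathcal D(W)$ with $D_iD_j=0$ for $i\ne j$. We call $\mathcal D(W)$ *full* if it has one. The usual definition also requires $\sum D_i$ to be a central non-zero-divisor; Section 7 shows that this makes no difference.

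A scalar weight $\rho$ is *rigid* if $\mathcal D(\rho)=\mathbb C$. It is *classical* if, up to a positive factor and a real affine change of variable, it is
$$e^{-x^2},\qquad x^\alpha e^{-x},\qquad\text{or}\qquad w_{\alpha,\beta}=(1-x)^\alpha(1+x)^\beta\qquad(\alpha,\beta>-1)$$
on the usual interval. Put $q=1,\ x,\ 1-x^2$ respectively. For classical $w$, a weight $W$ has *type $w$* if
$$dW=w(x)H(x)\,dx+\sum_cM_c\delta_c,\qquad H\in GL_N(\mathbb C[x,1/q]),\tag{1}$$
where $c$ runs over the finite endpoints, and $M_c=0$ unless the exponent of $w$ at $c$ is an integer.

The *exponents at infinity* of $H$ are the integers $d_i$ in the Smith form $H=G_1\operatorname{diag}(x^{d_i})G_2$, with $G_1,G_2$ holomorphic and invertible at $\infty$.

### Previously known results

* Bono Parisi and Pacharoni [BP] classified direct sums of classical weights up to $\sim$. They proved that $\mathcal D(w,w')$ is cyclic for classical $w,w'$, and so computed $\mathcal D(W)$ for such sums.
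* Casper and Yakimov [CY] treated smooth $W$ having a symmetric **second-order** operator whose leading coefficient times $W$ is **positive definite**. They proved that $\mathcal D(W)$ is then full if and only if $W$ is a bispectral Darboux transformation of a sum of classical weights. Their transformations may have rational coefficients. They also embedded $\mathcal D(W)$ in the algebra of that sum.
* Criteria for weak equivalence in terms of intertwining operators are given in [BPZ]. Special families $T\operatorname{diag}(w_i)T^*$ with $T=I+Ax$ are treated in [B].
* For $N=1$, Castillo and Shapiro [CS] recently solved the Bochner–Krall problem. For positive measures, their result says that the non-rigid scalar weights are those of type $w$ for some classical $w$. The compactly supported case is due to Kwon and Lee [KL], and the operators for endpoint masses to J. and R. Koekoek [KK].

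### New results

**Theorem A.** For any weight $W$ of size $N$, the following are equivalent.

(a) $\mathcal D(W)$ is full.

(b) $W$ is weakly equivalent to a direct sum of scalar weights.

(c) $W\sim\rho_1\oplus\dots\oplus\rho_N$, with each $\rho_i$ classical or rigid.

For such weights, weak equivalence implies equivalence. Two direct sums of arbitrary scalar weights are equivalent if and only if their summands are equivalent after a permutation.

**Theorem B.**

(i) If $W$ is equivalent to a sum of classical weights, then $C^*WC=\bigoplus W_j$ for a constant invertible $C$. Each $W_j$ has type $w_j$ for some classical $w_j$ and is itself equivalent to a sum of classical weights.

(ii) If $w$ is a Hermite or Laguerre weight, then **every** weight of type $w$ is equivalent to $wI_N$.

(iii) Let $W$ have type $w_{\alpha,\beta}$, normalized so that $\alpha,\beta\in(-1,0]$. If $W$ is equivalent to a sum of classical weights, then all $d_i\ge0$ and $W\sim\bigoplus_iw_{\alpha+d_i,\beta}$. This always happens when $\max d_i-\min d_i\le1$. It can fail when the difference is $2$.

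Thus, for pairwise inequivalent Hermite or Laguerre weights $w_j$, the Darboux class of $\bigoplus w_jI_{N_j}$ consists exactly of the constant congruences of $\bigoplus W_j$, where $W_j$ has type $w_j$ and size $N_j$.

**Theorem C.**

(i) Let $w$ be classical, with second-order operator $L$, and let $W$ be any weight. Then $\mathcal D(w,W)$ is a free $\mathbb C[L]$-module of rank at most $N$.

(ii) Let $W\sim\bigoplus w_jI_{N_j}$, with the $w_j$ classical and pairwise inequivalent. Let the columns of $V$ be bases of the modules $\mathcal D(w_j,W)$. Let $\mathcal K$ be the finite-dimensional space of solutions of $Vy=0$ near a generic point. Then $V$ is bijective on $\mathcal P$, and
$$V^{-1}\mathcal D(W)V=\Big\{A\in\prod_jM_{N_j}(\mathbb C[L_j]):A\mathcal K\subset\mathcal K\Big\}.$$
This subalgebra has finite codimension.

The case $N=1$ of Theorems A and B recovers the positive case of [CS], which our proofs do not use. We do not classify weights whose algebra is not full. For Jacobi type with $\max d_i-\min d_i\ge2$, our necessary and sufficient condition is fullness, not a closed formula in $H$.

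## 2. Preliminaries

Write $\partial=d/dx$ and $\theta=x\partial$. For an operator $T$, let $\sigma(T)$ be its leading coefficient and $T^*$ its formal adjoint. For a holomorphic matrix function, $A^*(x)$ means $A(\bar x)^*$. The scalar operators that do not raise degrees form the ring
$$\mathfrak F=\operatorname{span}\{x^i\partial^j:i\le j\}.$$
It is stable under $*$ and has basis $\theta^i\partial^j$.

**Adjoints** (compare [GT]). A linear map on vector polynomials is a differential operator of order $\le m$ exactly when $(\operatorname{ad}x)^{m+1}$ kills it. Multiplication by $x$ is symmetric. So if a differential operator $T$ has an adjoint $T^\dagger$ on polynomials, then $T^\dagger$ is a differential operator of the same order.

It follows that $V\in\mathcal D(W,W')$ if and only if $V$ has an adjoint and both have entries in $\mathfrak F$. In that case $V^\dagger\in\mathcal D(W',W)$. Such a $V$ acts on leading coefficients in degree $n$ by a matrix $\Lambda_n(V)$. This matrix is polynomial in $n$ and determines $V$.

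Adjointness is the identity of moment functionals
$$W'\,Tf=(T^\dagger)^*(Wf).\tag{2}$$
Testing on monomials shows that the coefficients of each $f^{(j)}$ agree. In particular,
$$W'\sigma(T)=\pm\,\sigma(T^\dagger)^*W.\tag{3}$$
For $T\ne0$ we have $\sigma(T)^*W'\sigma(T)\neq0$. Hence $\sigma(T^\dagger)\sigma(T)\ne0$ and $\operatorname{ord}T^\dagger T=2\operatorname{ord}T$. By iteration, the leading coefficient of a nonzero symmetric operator is not nilpotent.

Say that $W$ has an *exponential moment* if $\int e^{\varepsilon|x|}\operatorname{tr}dW<\infty$ for some $\varepsilon>0$. For such weights the identities above hold as distributions. Indeed, the Fourier transforms of the two sides are analytic near $\mathbb R$ and have the same Taylor series at $0$. In particular, (3) gives:

$(\ast)$ If $w'$ is classical, $W$ has type $w$, and $\mathcal D(w',W)\ne0$, then $w'$ and $w$ have the same support and a rational ratio.

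**Multiplicities.** For scalar $\rho$, let $\operatorname{mult}(\rho,W)$ be the dimension over $\mathbb C(n)$ of the span of the vectors $\Lambda_n(V)$, $V\in\mathcal D(\rho,W)$. It is additive in $W$ and invariant under weak equivalence in either argument. For scalar $\rho'$, $\operatorname{mult}(\rho,\rho')$ is $1$ if the two are weakly equivalent and $0$ otherwise.

**Classical operators.** The monic orthogonal polynomials $p_n$ of a classical weight satisfy $Lp_n=t(n)p_n$, where
$$L=\theta-\tfrac12\partial^2,\qquad L=\theta(1-\partial)-(\alpha+1)\partial,\qquad L=\theta(\theta+s+1)-\partial^2+(\alpha-\beta)\partial$$
in the three cases. Here $t(n)=n$ in the first two cases. In the third, $s=\alpha+\beta$ and $t(n)=n(n+s+1)$. The values $t(n)$, $n\ge0$, are distinct.

## 3. Division, and the proof of Theorem C

**Lemma 1.** Let $w$ be classical and $U\in\mathfrak F$. If $\int(Uf)p_nw=0$ for all polynomials $f$, then $U\in(L-t(n))\mathfrak F$.

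*Proof.* Every element of this right ideal satisfies the hypothesis. Reducing the degree in $\theta$ modulo the ideal, we may assume in the three cases that
$$U=a(\partial),\qquad U=a(\partial)+\sum_{i\ge1}c_i\theta^i,\qquad U=a(\partial)+\theta\,b(\partial).$$
Apply the hypothesis to the Taylor series of $e^{\xi x}$, and put $\varphi(\xi)=\int e^{\xi x}p_nw\not\equiv0$.

In the Hermite case we get $a\varphi=0$, so $a=0$.

In the Laguerre case we get $a\varphi+\sum c_i(\xi\partial_\xi)^i\varphi=0$. Here $\varphi=\mathrm{const}\cdot\xi^n(1-\xi)^{-n-\alpha-1}$, so $(\xi\partial_\xi)^i\varphi/\varphi$ has a pole of order exactly $i$ at $1$. Hence all $c_i=0$ and $a=0$.

In the Jacobi case we get $a\varphi+b\xi\varphi'=0$. If $b\ne0$, then $\varphi$ has finitely many zeros. Being entire of exponential type, it is a polynomial times $e^{c\xi}$. This contradicts $\varphi(iy)\to0$ as $y\to\pm\infty$. So $b=a=0$. ∎

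**Proposition 2.** Let $\rho$ be classical or rigid, with orthogonal polynomials $p_n$, and let $W$ be any weight. Then $\mathcal D(\rho,W)$ is free of rank $\operatorname{mult}(\rho,W)$ over $\mathbb C[L]$, respectively over $\mathbb C$. For any basis $V_1,\dots,V_r$ and **every** $n$, the vectors $V_ip_n$ are linearly independent.

*Proof.* If $\rho$ is rigid, then $V^\dagger V$ has order $0$. So every $V$ is a constant vector, and the claim is clear.

Let $\rho$ be classical. The map $\Lambda$ embeds $\mathcal D(\rho,W)$ in $\mathbb C[n]^N$, which is finite and free over $\mathbb C[t(n)]$. So the module is free. The remaining assertions follow once we show that $Vp_n=0$ implies $V\in\mathcal D(\rho,W)(L-t(n))$.

By Lemma 1, $V^\dagger=(L-t(n))U$, where $U$ has entries in $\mathfrak F$. Thus $UE_k(W)\subset\mathbb Cp_k+\mathbb Cp_n$. Take $K>\operatorname{ord}U$ and $f\in E_k(W)$ with $k>n+2K$. Then
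$$\sum_{j=0}^K(-1)^j\binom Kjx^{K-j}Ux^jf=0.$$
By the three-term recurrences, the $p_{n+K}$-component of the left side is the $p_n$-component of $Uf$. So that component vanishes.

Therefore each functional $\langle U\,\cdot\,,p_l\rangle$ vanishes on almost all $E_k(W)$, and $U$ has an adjoint $V'$. For $l\ne n$ we have $V'p_l\in E_l(W)$. An operator outside $\mathfrak F$ raises every sufficiently large degree, so $V'\in\mathfrak F^N$. Hence $V'\in\mathcal D(\rho,W)$ and $V=V'(L-t(n))$. ∎

This proves Theorem C(i). Taking $W=w$ recovers the known equality $\mathcal D(w)=\mathbb C[L]$.

**Corollary 3.** Let the $\rho_j$ be classical or rigid and pairwise not weakly equivalent. Put $N_j=\operatorname{mult}(\rho_j,W)$. If $\sum N_j=N$, then $W\sim\bigoplus\rho_jI_{N_j}$. In particular, a weight that is weakly equivalent to a sum of classical or rigid weights is equivalent to that sum.

*Proof.* Form $V$ from bases of the modules $\mathcal D(\rho_j,W)$. Columns belonging to different $j$ have orthogonal images, since $\mathcal D(\rho_i,\rho_j)=0$ for $i\ne j$. By Proposition 2, $V$ is bijective in every degree. For the last assertion, apply this to both weights. ∎

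*Proof of Theorem C(ii).* We have just seen that $V$ is bijective on $\mathcal P$. Put $\mathcal O=\prod M_{N_j}(\mathbb C[L_j])$. Then $V^\dagger V=\bigoplus\Gamma_j(L_j)$ with $\det\Gamma_j\ne0$. The central element $Z=\bigoplus\det\Gamma_j(L_j)I_{N_j}$ is therefore a left multiple of $V$. So $\mathcal K$ is finite-dimensional, and its stabilizer contains the ideal $\mathcal OZ$ of finite codimension.

If $D\in\mathcal D(W)$, expanding the columns of $DV$ in our bases gives $DV=VA$ with $A\in\mathcal O$. Hence $A\mathcal K\subset\mathcal K$.

Conversely, suppose $A\mathcal K\subset\mathcal K$, so that $VA$ kills $\mathcal K$. The quotient of $\mathbb C(x)[\partial]^{1\times N}$ by the left submodule generated by the rows of $V$ is finite-dimensional over $\mathbb C(x)$. It is thus a first-order linear system, with a fundamental matrix near a generic point. So an element of the quotient that kills all solutions is zero.

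Hence $VA=DV$ for an operator $D$ with rational coefficients. This $D=VAV^{-1}$ preserves $\mathcal P$, so its coefficients are polynomials. It also preserves each $E_n(W)$. ∎

## 4. Multiplicities for weights of type $w$

**Proposition 4.** Let $W$ have type $w$. In the Hermite and Laguerre cases, $\operatorname{mult}(w,W)=N$. In the Jacobi case,
$$N-\sum_i|d_i|\ \le\ \operatorname{mult}(w,W)\ \le\ \#\{i:d_i=0\}.$$

*Proof.* **Hermite case.** Put $S_k=(2x-\partial)^k$ for $k\ge0$ and $S_k=\partial^{-k}$ for $k<0$. Then $S_kp_n$ is a nonzero multiple of $p_{n+k}$ when $n+k\ge0$. Also $xS_k\in S_{k+1}\mathbb C[L]+S_{k-1}\mathbb C[L]$.

Let $H$ and $H^{-1}$ have degree $\le r$. For $V=\sum_{k=-r}^0S_kv_k(L)$ with $v_k\in\mathbb C[t]^N$, write $HV=\sum_{k=-2r}^rS_ku_k(L)$. The equations $u_k=0$, $k<0$, form a linear system over $\mathbb C[t]$ in the $v_k$. Its solutions give elements of $\mathcal D(w,W)$.

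Since $\langle f,g\rangle_{wI}=\langle f,H^{-1}g\rangle_W$, the entries of every $f\in E_n(W)$ lie in the span of $p_{n-r},\dots,p_n$. So at each integer $t=n\ge2r$, the solution space of the system is isomorphic to $E_n(W)$. The solution space over $\mathbb C(t)$ therefore has dimension $N$, as required.

**Laguerre and Jacobi cases: lower bounds.** We count operators of order $\le m$ as $m\to\infty$. For $V\in\mathfrak F^N$ put $Y=wHVw^{-1}$. Its coefficients lie in $\mathbb C[x,1/q]$.

Let $\mathfrak F_\infty$ be the ring of operators $\sum a_j\partial^j$ with $a_j$ meromorphic at $\infty$ and $a_j=O(x^j)$. Consider the following linear conditions on $V$.

* $(A_c)$, for a finite endpoint $c$: the coefficients of $Y$ are holomorphic at $c$, and $Y(wf)=W\,Vf$ as distributions near $c$ for all smooth $f$.
* $(A_\infty)$: $Y\in\mathfrak F_\infty^N$.

If they all hold, then $Y\in\mathfrak F^N$ and $Y^*$ is the adjoint of $V$. So $V\in\mathcal D(w,W)$.

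*The number of conditions at $c$.* Let $z=\pm(x-c)$ be positive on the support. Write $w=z_+^\alpha u(z)$ and take a local Smith form $H=G_1\operatorname{diag}(z^{e_i})G_2$. We claim that, among operators of order $\le m$ holomorphic at $c$, condition $(A_c)$ has codimension at most
$$\tfrac14\sum_i(m+1-e_i)^2+O(1).\tag{4}$$

Replace $V$ by $G_2Vu^{-1}$ and $f$ by $uf$, and multiply the identity by $(uG_1)^{-1}$. This reduces us to $w=z_+^\alpha$ and $W=\operatorname{diag}(z_+^{\gamma_i})+M\delta$, where $\gamma_i=\alpha+e_i>-1$. The defect $Y(wf)-WVf$ is a differential expression in $f$, so it suffices to test $f=z^b$ for $b=0,1,\dots$

First let $M=0$, and consider one component, dropping the index $i$. Put $\vartheta=z\partial_z$ and $[\vartheta]_j=\vartheta(\vartheta-1)\cdots(\vartheta-j+1)$, with $[\vartheta]_j=1$ for $j\le0$. The operator $V=z^{-j}p(\vartheta)$ is holomorphic exactly when $[\vartheta]_j$ divides $p$. For it, $Y=z^{e-j}p(\vartheta-\alpha)$. Suppose that
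$$[\vartheta]_j\,[\vartheta+\alpha]_{j-e}\ \text{ divides }p.\tag{5}$$
If $j\le e$, then $(A_c)$ is clear. If $j>e$, then $Y=\partial_z^{j-e}[\vartheta-\alpha]_j\,r(\vartheta)$ for a polynomial $r$. So $Yz_+^{\alpha+b}$ vanishes for $b<j$. For $b\ge j$ it is a locally integrable function, since $\alpha+b-j+e\ge\gamma$. Again $(A_c)$ holds.

Left multiplication by holomorphic functions preserves $(A_c)$, so it also holds for all operators whose coefficients vanish to sufficiently high order. Imposing (5) on each homogeneous part therefore costs at most
$$\sum_{e<j\le m}\min(j-e,\ m+1-j)\le\tfrac14(m+1-e)^2$$
conditions. This proves (4) for $M=0$.

If $M\ne0$, then $\alpha$ and $\gamma$ are nonnegative integers. For $\gamma<j\le(m+1+e)/2$, weaken (5) by replacing $j-e$ with $j-e-1$. Over all components, this enlarges our space by $Nm/2+O(1)$ dimensions.

For these operators, $[\vartheta-\alpha]_j$ supplies the missing factor $\vartheta-(j-e-1)$ in $Y$. So $Y$ is still $\partial_z^{j-e}$ times a polynomial in $\vartheta$. The only change is that $Yz_+^{\alpha+b}$ is now a multiple of $\delta$ for $b=j-1-\gamma$.

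Every homogeneous operator in the enlarged space has $j\le m/2+O(1)$. Thus the defect at $f=z^b$, including the mass term, is a vector multiple of $\delta$ and vanishes for $b>m/2+O(1)$. Making it vanish for all $b$ costs at most $Nm/2+O(1)$ conditions. This proves (4) in general.

*The number of conditions at $\infty$.* The ring $\mathfrak F_\infty$ is stable under conjugation by $x^\alpha$ and by Jacobi weights. The Smith form at $\infty$ reduces $(A_\infty)$ to conditions on scalar operators $V_i\in\mathfrak F_\infty$.

In the Jacobi case we need $x^{d_i}V_i\in\mathfrak F_\infty$. This is $(m+1)\max(d_i,0)$ conditions.

In the Laguerre case we need $x^{d_i}e^{-x}V_ie^x\in\mathfrak F_\infty$. Write $V_i=\sum_{k\le m}x^kg_k(\partial)$, where $\deg g_k\le m$ and $g_k$ vanishes to order $\ge k$ at $0$. The condition is that $g_k$ vanish to order $\ge k+d_i$ at $1$. As above, this is at most $\frac14(m+1+d_i)^2$ conditions.

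*The total.* The elements of $\mathfrak F^N$ of order $\le m$ form a space of dimension $N(m+1)(m+2)/2$. Since $\det H$ is a unit of $\mathbb C[x,1/q]$, the sum of the $e_i$ over all finite endpoints equals $\sum d_i$. Subtracting, the part of $\mathcal D(w,W)$ of order $\le m$ has dimension at least
$$\frac m2N-O(1)\quad\text{(Laguerre)},\qquad\frac m2\Big(N-\sum|d_i|\Big)-O(1)\quad\text{(Jacobi)}.$$

On the other hand, let $V_1,\dots,V_r$ be a basis of $\mathcal D(w,W)$. Its Gram matrix $\Gamma(L)=(V_a^\dagger V_b)$ is nonsingular. If $\sum V_bg_b(L)$ has order $\le m$, applying the $V_a^\dagger$ and inverting $\Gamma$ gives $\deg g_b\le m/2+O(1)$. So the dimension is at most $rm/2+O(1)$. The lower bounds follow.

**Jacobi case: upper bound.** Let $V,V'\in\mathcal D(w,W)$, and use the Smith form at $\infty$. By (2), both $V$ and $HV$ lie in $\mathfrak F_\infty^N$. So $(G_2V)_i\in x^{-\max(d_i,0)}\mathfrak F_\infty$. Since $H=H^*$, the same holds for $(G_1^*V')_i$. Now
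$$V'^\dagger V=\sum_iw^{-1}\big((G_1^*V')_i\big)^*\,w\,x^{d_i}(G_2V)_i .$$
The terms with $d_i\ne0$ vanish in $\mathfrak F_\infty/x^{-1}\mathfrak F_\infty=\mathbb C[\theta]$. So the nonsingular matrix $\Gamma(t(\theta))$ has rank at most $\#\{i:d_i=0\}$. ∎

For $N=1$, Proposition 4, Corollary 3 and $(\ast)$ give the scalar classification of [BP]. In particular, $w_{\alpha+a,\beta+b}\sim w_{\alpha+a+b,\beta}$ for integers $a,b\ge0$.

## 5. The shape of a weight with full algebra

Let $D_1,\dots,D_N$ be an orthogonal system. Passing to powers, we assume that all $D_i$ of positive order have the same even order $m$. For large $n$, the spaces $D_iE_n$ are nonzero and mutually orthogonal. So they are lines spanning $E_n$.

Join $i\ne j$ by an edge if $D_ix^kD_j\ne0$ for some $k\ge0$. Call the system *connected* if this graph is connected. An operator of order $0$ gives an isolated vertex.

**Lemma 5.** After a constant congruence, $W$ has the same moments as the direct sum of its diagonal blocks, with one block for each component of the graph. The $D_i$ in a component form a connected orthogonal system for that block.

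*Proof.* Partition the vertices into $J,J'$ with no edges between them. Put $\mathcal P_J=\sum_{i\in J}\mathbb C[x]D_i\mathcal P$. Then $\mathcal P_J$ and $\mathcal P_{J'}$ are orthogonal $\mathbb C[x]$-modules. For large $n$,
$$E_n=(E_n\cap\mathcal P_J)\oplus(E_n\cap\mathcal P_{J'}).$$

Suppose this holds for $n$ and $n+1$, and let $f\in E_n\cap\mathcal P_J$. Since $xf\perp\mathcal P_{J'}$, the components of $xf$ in $E_{n+1}$ and $E_n$ lie in $\mathcal P_J$. Hence so does its component in $E_{n-1}$. The same is true for $J'$. The resulting map $E_n\to E_{n-1}$ is onto, being adjoint to the bijection $E_{n-1}\to E_n$ induced by $x$. So $E_{n-1}$ splits as well.

Thus $\mathbb C^N=E_0=X\oplus X'$, with $\mathcal P_J=\mathbb C[x]X$ and $\mathcal P_{J'}=\mathbb C[x]X'$. Large $n$ shows that $\dim X=|J|$. For $i\in J$, the operator $D_i$ maps into $\mathcal P_J$ and kills $\mathcal P_{J'}$. Now iterate. ∎

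**Proposition 6.** If $W$ has a connected orthogonal system of order $m>0$, then $W$ has the form (1), with the masses $M_c$ as yet unrestricted.

The idea of diagonalizing $W$ rationally by an orthogonal system comes from [CY]. Scalar bounds like those of Step 3 appear in [CS, §3.1].

*Proof.* **Step 1: $W$ has an exponential moment.** Put $\sigma_i=\sigma(D_i)$. Then $W\sigma_i=\sigma_i^*W$, and $\sigma_i\sigma_j=0$ for $i\ne j$. So the modules $\sigma_i\mathcal P$ are nonzero and mutually orthogonal, and each has rank one.

Choose a nonzero column $v_i$ of $\sigma_i$. Then $\tau=\det(v_1,\dots,v_N)\ne0$, and $\sigma_iv_i=a_iv_i$ with $a_i=\operatorname{tr}\sigma_i\ne0$. Put $\rho_i=v_i^*Wv_i$. For $i\ne j$, the functional $v_i^*Wv_j$ is zero.

Write $D=\sum D_i=F\partial^m+F_1\partial^{m-1}+\cdots$. Then $\det F=\prod a_i\ne0$. The top two coefficients of (2) give
$$WF=F^*W,\qquad m(WF)'=WF_1+F_1^*W.\tag{6}$$
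So $(a_i\rho_i)'=(v_i^*WFv_i)'$ is a sum of terms $f^*Wv_i$ and $v_i^*Wf$ with $f\in\mathcal P$. Each $\tau f$ is a $\mathbb C[x]$-combination of the $v_j$. Multiplying by $\tau\tau^*$, we obtain $\phi\rho_i'=\psi\rho_i$ for polynomials $\phi\ne0$ and $\psi$.

The moments of $\rho_i$ thus satisfy a nontrivial recurrence whose coefficients are affine in $n$. They are therefore $O(C^nn!)$, and $\rho_i$ has an exponential moment. By positivity, $|\tau|^2\operatorname{tr}W$ is bounded by a polynomial multiple of $\sum\rho_i$. So $W$ has an exponential moment, and all our identities hold as distributions.

**Step 2: $W$ is a scalar times a matrix polynomial.** Let $A=D_ix^kD_j\ne0$. Then $D_lA=0$ for $l\neq i$, and $AD_l=0$ for $l\ne j$. So $\sigma(A)v_j=gv_i$ for a nonzero rational function $g$. Likewise $\sigma(A^\dagger)v_i=\tilde gv_j$ with $\tilde g\neq0$. By (3), $g\rho_i=\pm\tilde g^*\rho_j$ off a finite set.

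By connectedness, off a finite set we have
$$W=\rho H,\qquad\rho'=R\rho,$$
where $H$ is a matrix polynomial with $\det H\ne0$, and $R$ is rational. On each complementary interval, $\rho$ is either zero or positive and analytic. The second case occurs because $W$ has infinite support; hence $R$ is real. Let $S$ be the closure of the union of the intervals where $\rho>0$. On any of them, (2) gives an identity of operators with rational coefficients:
$$\rho D^l\rho^{-1}=H^{-1}(D^*)^lH\qquad(l\ge1).\tag{7}$$

For $c\in\mathbb C\cup\{\infty\}$, let $\nu_c$ denote the order of vanishing at $c$. Put $\eta_\infty=1$ and $\eta_c=0$ otherwise, and define
$$\ell_c=\eta_c+\frac{\nu_c(\det F)}{Nm},\qquad\kappa_c=\eta_c-\nu_c(R).$$
Since $\deg F\le m$,
$$\ell_c\ge0,\qquad\sum_c\ell_c=1.\tag{8}$$
Call $c$ *irregular* if $R\,dx$ has a multiple pole there. This means $\kappa_c\ge2$ for finite $c$, and $\kappa_\infty\ge1$ at infinity.

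**Step 3: $\ell_c\ge\kappa_c/2$ at every irregular point.** Drop the index $c$, and let $z$ be a local parameter. Give $a(x)\partial^j$ the valuation $\nu(a)+j\nu(R)$. Irregularity implies $\nu(a')>\nu(a)+\nu(R)$, so the associated graded ring is commutative.

Let $e$ be a nonzero entry of $D^l$. Its initial form is $z^{-\omega}p(\partial/R)$, where $p(u)$ is a nonzero polynomial of degree $\le ml$. Conjugation by $\rho$ sends $\partial$ to $\partial-R$, and hence replaces $p(u)$ by $p(u-1)$.

In both $e$ and $\rho e\rho^{-1}$, the coefficient of $\partial^j$ has valuation $\ge-\eta j-C$, with $C$ independent of $l$. For the latter this follows from (7): the operator $(D^*)^lH$ has polynomial coefficients and raises degrees by at most $\deg H$.

So $u^j$ can occur in $p(u)$ or $p(u-1)$ only if $j\kappa\ge\omega-C$. Thus $p$ vanishes to order $\ge(\omega-C)/\kappa$ at both $0$ and $-1$. This gives $\omega\le\kappa ml/2+C$. The coefficient $a$ of $\partial^{ml}$ in $e$ then satisfies
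$$\nu(a)+\eta ml\ge\kappa ml-\omega\ge\kappa ml/2-C.$$
These coefficients are the entries of $F^l$. Take the determinant, divide by $Nml$, and let $l\to\infty$.

**Step 4: $\ell_c\ge\frac12$ at every boundary point $c$ of $S$.** By Step 3 we may assume that $c$ is not irregular. Let $z=\pm(x-c)$ be positive on $S$ near $c$. There,
$$Wz\operatorname{adj}H=\mu I,\qquad\mu=z_+^\gamma u(z),$$
with $\gamma>-1$, $u$ analytic and $u(0)\ne0$. The factor $z$ removes any mass at $c$. By (2), each entry $e$ of $(D^*)^l$ sends $z^b\mu$ to a measure near $c$, for every integer $b\ge0$.

For $e\neq0$, let $J$ be the largest value of $j-i$ among the monomials $z^i\partial_z^j$ of $e$. Suppose $J>0$. The monomials attaining it sum to $\partial_z^Jr(z\partial_z)$, where $r\ne0$ and $\deg r\le ml-J$. For a test function $\chi$, as $\varepsilon\to0$,
$$\langle e(z^b\mu),\chi(z/\varepsilon)\rangle=\varepsilon^{\gamma+b-J+1}\Big(u(0)\,r(\gamma+b)\,\langle\partial_z^Jz_+^{\gamma+b},\chi\rangle+o(1)\Big).$$
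The left side is bounded, and $\partial_z^Jz_+^{\gamma+b}\ne0$. So $r(\gamma+b)=0$ for $0\le b<J-\gamma-1$.

Counting roots gives $J\le(ml+\gamma+1)/2$, which also holds if $J\le0$. Hence the entries of $F^l$ vanish at $c$ to order $\ge ml/2-O(1)$. Take determinants as in Step 3.

**Step 5: conclusion.** If $S$ is unbounded, then $\infty$ is irregular, since $\rho$ cannot have a power tail. If $S=\mathbb R$, then $\kappa_\infty\ge2$: otherwise $R$ tends to a nonzero constant and $\rho$ grows exponentially at one end. By (8) and Steps 3 and 4, exactly one of the following holds:

* $S=\mathbb R$ and $\kappa_\infty=2$;
* $S$ is a half-line and $\kappa_\infty=1$;
* $S$ is a bounded interval and $\infty$ is not irregular.

In each case the ends of $S$ exhaust the sum in (8). So no finite point is irregular, and $\det F$ vanishes only at the finite endpoints.

Away from those endpoints, (6) says that $G=WF$ satisfies the nonsingular equation
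$$mG'=GA+A^*G,\qquad A=F^{-1}F_1.$$
So $W$ is analytic there, and has no masses except at the endpoints. Inside $S$ we have $G=\Phi^*G_0\Phi$, where $\Phi$ is a fundamental matrix of $m\Phi'=\Phi A$ and $G_0$ is constant and invertible. Thus $W=\rho H$ continues analytically, with invertible values, along every path in $\mathbb C$ that avoids the endpoints.

The poles of $R$ away from the endpoints therefore have integer residues. Move the corresponding rational factor from $\rho$ into $H$, along with suitable integer powers of the endpoint factors. What remains of $\rho$ is a classical weight; integrability fixes the sign in its exponential factor. The new $H$ is rational, and holomorphic and invertible away from the endpoints. ∎

## 6. Constructing the Darboux transformation

**Proposition 7.** Under the hypothesis of Proposition 6, $W$ is equivalent to a sum of classical weights, and $W$ has type $w$.

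*Proof.* Write $W$ as in (1), with $w$ in standard form. We may change the exponents of $w$ by integers, keeping them above $-1$ and adjusting $H$.

Fix $i$ and put $D=D_i$. On $E_n$ we have $D^2=\lambda(n)D$, where $\lambda(n)=\operatorname{tr}\Lambda_n(D)$. The polynomial $\lambda$ is nonconstant, since $\operatorname{ord}D^2>\operatorname{ord}D$.

Let $\pi_n$ be the projection onto $E_n(W)$. Call a column of differential operators $B$ *banded* if, for some $K$ and all $n$, we have $Bp_n\in\bigoplus_{|j|\le K}E_{n+j}(W)$.

**Step 1: for each $k\ge0$ there is a banded $B$ with $D\pi_{n+k}Bp_n\ne0$ for infinitely many $n$.** Choose $r$ so that $B_0=q^rH^{-1}$ is polynomial and vanishes at the finite endpoints. Then
$$\langle B_0g,f\rangle_W=\langle g,q^rf\rangle_{wI}.$$
So $bL^ax^l$ is banded for every column $b$ of $B_0$.

For $0\ne f\in DE_{n+k}$, the same identity shows that the entries of $q^rf$ lie in $\operatorname{span}\{p_{n+j}:|j|\le K\}$, with $K$ independent of $n$. For large $n$, this space is spanned by the $L^ax^lp_n$ with $a\le2K$ and $l\le K$. Indeed, $L$ separates the $p_j$, and $x^lp_n$ has nonzero components along $p_{n\pm l}$.

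So one of finitely many operators $B=bL^ax^l$ has $\langle Bp_n,f\rangle_W\ne0$. One of them works for infinitely many $n$.

**Step 2: in the Jacobi case, $\lambda(\xi)=\lambda(-\xi-s_i-1)$ for some $s_i\in s+\mathbb Z$.** Take a banded $B$, of bandwidth $K$, with $DB\ne0$. Put
$$T_\xi=\prod_{|j|\le K}\big(D-\lambda(\xi+j)\big)\,DB.$$
Then $T_np_n=0$. Right division by $L-t(\xi)$ leaves a remainder $a(x,\xi)+b(x,\xi)\partial$, with coefficients in $\mathbb C[x,1/q][\xi]$. For $\xi=n$, the coefficient $b$ vanishes at the $n$ simple zeros of $p_n$. Its numerator has bounded degree, so $b=0$ identically, and then $a=0$.

Put $\xi'=-\xi-s-1$. Both $T_\xi$ and $T_{\xi'}$ kill all solutions of $Ly=t(\xi)y$ on $(-1,1)$. The nonzero operator $DB$ does so for only finitely many $\xi$. For all other $\xi$, Bézout's identity shows that the sets $\{\lambda(\xi+j)\}_{|j|\le K}$ and $\{\lambda(\xi'+j)\}_{|j|\le K}$ meet. So $\lambda(\xi+j)=\lambda(\xi'+j')$ identically for some $j,j'$. Take $s_i=s-j-j'$.

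**Step 3: an intertwiner with a shift.** In the Hermite and Laguerre cases put $k=0$. In the Jacobi case choose an integer $k\ge0$ and the exponents of $w$ so that $\alpha+\beta=s_i+2k$. Take $B$ from Step 1, of bandwidth $K$, and put
$$\Psi(y,n)=\prod_{0<|j|\le K+k}\big(y-\lambda(n+k+j)\big).$$
This is a polynomial $\sum\psi_{ab}y^at(n)^b$ in $y$ and $t(n)$. In the Jacobi case the reason is that, by Step 2, it is invariant under $n\mapsto-n-\alpha-\beta-1$.

The operator $V=\sum\psi_{ab}D^{a+1}BL^b$ satisfies
$$Vp_n=\Psi(\lambda(n+k),n)\,D\pi_{n+k}Bp_n\in DE_{n+k}.$$
The scalar factor is nonzero for large $n$, so $V\ne0$.

**Step 4: in the Jacobi case we can also take $k=0$.** Let $\alpha_0,\beta_0\in(-1,0]$ be congruent to $\alpha,\beta$ modulo $\mathbb Z$. By integrability, the density of $W$ is $w_{\alpha_0,\beta_0}$ times a matrix polynomial.

The operator $V$ has an adjoint, and $V^\dagger$ lowers degrees by at least $k$. Put $h=\operatorname{ord}V$, $v=\sigma(V)$ and $u=\sigma(V^\dagger)^*$. Then $\deg u\le h-k$. Since $V^\dagger V\in\mathbb C[L]$ has order $2h$, we have $u^*v=\mathrm{const}\cdot q^h$.

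On $(-1,1)$, (3) gives $Wv=\pm wu$, and positivity gives $|Wv|^2\le\|W\|\,v^*Wv$. Therefore
$$|u|^2\le C\,q^h\,w_{\alpha_0,\beta_0}/w_{\alpha,\beta}.\tag{9}$$
Counting the zeros of $u$ at $\pm1$ yields
$$h-k\ \ge\ h+\tfrac12(\alpha_0+\beta_0-s_i-2k).$$
That is, $s_i\ge\alpha_0+\beta_0$. So Step 3 can be carried out with $w=w_{s_i-\beta_0,\beta_0}$ and $k=0$.

**Step 5: conclusion.** For each $i$ we now have a classical weight $w_i$ and a nonzero $V_i\in\mathcal D(w_i,W)$ whose image in degree $n$ lies in $D_iE_n$. So $(V_1,\dots,V_N)$ is a weak equivalence. By Corollary 3, $W\sim\bigoplus w_i$.

Let $V\in\mathcal D(\bigoplus w_i,W)$ be bijective on $\mathcal P$. Suppose the exponent $\alpha$ at an endpoint $c$ is not an integer. By (2), $W\,Vf$ is near $c$ an analytic multiple of a distribution $z_+^{\alpha-K}$ with $K\in\mathbb Z$. Being integrable off $c$, it is a locally integrable function and has no atom. So $M_c(Vf)(c)=0$ for all $f$, and $M_c=0$. ∎

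## 7. Proofs of Theorems A and B

*Proof of Theorem A.* (a)⇒(c). Equivalence depends only on moments, so by Lemma 5 we may assume that the system is connected. If $N>1$, all $D_i$ have positive order and Proposition 7 applies. If $N=1$ and $W$ is not rigid, take $T\in\mathcal D(W)$ of positive order and apply Proposition 7 to $D_1=T^\dagger T$.

(c)⇒(b) is trivial.

(b)⇒(c). By the case $N=1$, every scalar weight is equivalent to a classical or rigid one. Now apply Corollary 3. The same argument shows that weak equivalence implies equivalence for these weights.

(c)⇒(a). Group the summands into equivalence classes. In each module $\mathcal D(\rho_j,W)$, apply Gram–Schmidt over $\mathbb C(t)$ (over $\mathbb C$ if $\rho_j$ is rigid) and clear denominators. We obtain nonzero $V_1,\dots,V_N$ with $V_a^\dagger V_b=0$ for $a\ne b$.

Let $g_a$ be the product of the $V_b^\dagger V_b$ over those $b\ne a$ that belong to the same $\rho_j$ as $a$. Then the operators $D_a=V_ag_aV_a^\dagger$ form an orthogonal system. Their sum acts on the image of $\mathcal D(\rho_j,W)$ in $E_n$ by a scalar, which is nonzero for large $n$. These images are $\mathcal D(W)$-invariant and span $E_n$. So the sum is a central non-zero-divisor, and the two definitions of fullness agree.

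Finally, $\operatorname{mult}(\rho,\bigoplus\rho_i)$ counts the summands equivalent to $\rho$. This proves the uniqueness statement. ∎

*Proof of Theorem B.* (i) With the $V_a$ just constructed, the operators $V_aL_jV_a^\dagger$ form an orthogonal system. Their eigenvalues are nonconstant in $n$, so their orders are positive. Apply Lemma 5 and Proposition 7. The diagonal blocks have exponential moments, hence so does $W$. The off-diagonal blocks have zero moments and therefore vanish.

(ii) Combine Proposition 4 and Corollary 3.

(iii) Suppose $W$ is equivalent to a sum of classical weights. By $(\ast)$ and the scalar case, each summand is equivalent to $w_{\alpha+d,\beta}$ for an integer $d\ge0$. Proposition 4 gives
$$N-\sum_i|d_i-d|\ \le\ \operatorname{mult}(w_{\alpha+d,\beta},W)\ \le\ \#\{i:d_i=d\}.$$
The multiplicities sum to $N$. So all $d_i\ge0$ and every upper bound is attained. Thus $W\sim\bigoplus w_{\alpha+d_i,\beta}$.

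Now suppose only that $\max d_i-\min d_i\le1$. Integrability makes $H$ a polynomial, so $\sum d_i=\deg\det H\ge0$. Hence all $d_i\ge0$. For each value $d$ among the $d_i$, the two bounds above coincide. Corollary 3 then gives the equivalence.

For sharpness, take $\alpha=\beta=0$, no masses, and
$$H=\begin{pmatrix}1&2x\\2x&1+3x^2\end{pmatrix},\qquad\det H=1-x^2,\qquad(d_1,d_2)=(2,0).$$
If $W$ were equivalent to a sum of classical weights, there would be a nonzero $V\in\mathcal D(w_{0,0},W)$, of some order $h$. The derivation of (9) applies to it with $k=0$. Together with $\deg u\le h$, it forces $u=q^{h/2}u_0$ for a constant vector $u_0=(y_1,y_2)^T\ne0$. Since $u^*H^{-1}u=\mathrm{const}\cdot q^h$, the function
$$u_0^*H^{-1}u_0=|y_1|^2+\frac{|2xy_1-y_2|^2}{1-x^2}$$
is constant. So $2xy_1-y_2$ vanishes at $x=\pm1$. This gives $u_0=0$, a contradiction. ∎
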